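\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\NGC}{\textnormal{\textbf{NGC}}}
\newcommand{\HP}{\textnormal{\textbf{HP}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tvd}[2]{\|#1-#2\|_{\mathrm{tvd}}}
\DeclareMathOperator{\tr}{tr}

\title{Noisy Gap Cycle Counting via Coupon Collecting:\\ A Short Proof of the Robust Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

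\begin{document}
\maketitle

\begin{abstract}
In noisy gap cycle counting, half the vertices of an $n$-vertex graph lie on short paths. The others lie on cycles that all have length $k$ or all have length $2k$. The edges are dealt at random to Alice and Bob, and Bob must find the cycle length from one message of Alice. Assadi and Sundaresan [STOC 2023] proved that this takes $\Omega(n)$ bits when $k\ge 1600\ln n$, and derived several lower bounds for random order streams.

\medskip

We give a short, elementary proof of their theorem, for the same range of $k$. The original proof isolates one cycle by a hybrid argument and then applies the Kahn--Kalai--Linial inequality. We need neither step. We handle all cycles together by computing one collision probability, which turns out to be a coupon collector calculation. The only external tools are a Chernoff bound and the Cauchy--Schwarz inequality.
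\end{abstract}

\section{Introduction}

When the edges of a graph arrive in uniformly random order, a streaming algorithm can explore small neighborhoods with little memory. Peng and Sohler~\cite{PS18} used this to estimate the number of connected components up to an additive error $\epsilon n$. Chiplunkar, Kallaugher, Kapralov, and Price~\cite{CKKP22} lowered the space for this task to $(1/\epsilon)^{O(1/\epsilon)}\log n$.

Peng and Sohler conjectured that an exponential dependence on $1/\epsilon$ cannot be avoided, and Assadi and Sundaresan~\cite{AS23} confirmed it. They obtained this bound, along with bounds for spanning trees, matchings, independent sets, and random walks, from a single theorem in communication complexity. The purpose of this paper is to give that theorem a simple proof.

\subsection{Noisy Gap Cycle Counting and Its Known Proofs}

Gap cycle counting goes back to Verbin and Yu~\cite{VY11}, who built on the work of Gavinsky et al.~\cite{GKKRW07} on Boolean Hidden Matching. The variant with additional paths comes from~\cite{AN21}. Assadi and Sundaresan studied it in the robust model of~\cite{CCM08}, where the input is divided between the players at random.

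\begin{problem}[\textbf{Noisy Gap Cycle Counting}]
Let $k\ge3$, $m\ge 1$, and $n=4km$. An instance of $\NGC_{n,k}$ is a graph on $[n]$ whose components are $2m$ paths of length $k-1$ together with
\begin{itemize}
\item $2m$ cycles of length $k$ (the case $\theta=0$), or
\item $m$ cycles of length $2k$ (the case $\theta=1$).
\end{itemize}
Independent fair coins give each edge to Alice or to Bob. After one message from Alice, Bob must output $\theta$.
\end{problem}

\begin{result}[Theorem 1 of~\cite{AS23}]\label{res:main}
If $n$ is sufficiently large and $k\ge1600\ln n$, then solving $\NGC_{n,k}$ with probability $2/3$ takes $\Omega(n)$ bits of communication.
\end{result}

The proof in~\cite{AS23} has three stages. A hybrid argument first reduces the problem to predicting one parity with advantage of order $k/n$. A sequence of conditionings then isolates the gadgets that the random partition has left intact. Finally, a corollary of the KKL inequality~\cite{KKL88}, which rests on hypercontractivity, excludes even this small advantage. Voronova~\cite{Vor26} recently extended the theorem to quantum messages. She keeps the reduction of~\cite{AS23} and replaces the Fourier-analytic step by its matrix-valued analogue. These are the only earlier proofs we know of.

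Our proof, in Sections~\ref{sec:ngc} and~\ref{sec:hp}, uses no earlier communication lower bound. It treats all $k$ from $1600\ln n$ to $n/4$ in the same way. Appendix~\ref{app:quantum}, which is not needed for Result~\ref{res:main}, shows that it also gives Voronova's quantum bound.

\subsection{Our Techniques}

An instance of $\NGC$ is a double cover of $m$ cycles and $m$ paths. It is described by one bit per base edge, and the parity of these bits around each base cycle is $\theta$. After the random partition, a constant fraction of the base edges are \emph{switches}: Alice holds both copies of the edge, and Bob holds both copies of its two neighbors. Alice sees the bit of a switch, but its location is determined by Bob's edges. Bob can therefore permute the switches without changing Alice's input.

We let him do so in two steps. He groups \emph{pairs} of switches at random into $m$ blocks. Then, for each pair in block $j$, a coin decides which member goes to the $j$-th cycle, and the other goes to the $j$-th path.

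Consider two inputs of Alice that produce the same message. If the message is short, there are typically $\Omega(n)$ pairs in which the two inputs differ on exactly one member. Once such a pair lands in block $j$, its coin makes the two parities of cycle $j$ agree with probability exactly $1/2$. Since $n\gg m\log m$, these pairs reach every block, as in the coupon collector problem. All $m$ parities then agree with probability about $2^{-m}$, which means that they look uniform to Bob.

\paragraph{Sources of the ideas.}
Encoding a parity in a cycle length is from~\cite{VY11}. The six-edge pattern of a switch is the ``clean index'' of~\cite{AS23}, where it also serves to hide the location of Alice's bits. Our intermediate problem is a variant of Boolean Hidden Hypermatching with a partial matching~\cite{GKKRW07,VY11}, and the view of such problems as randomness extraction appears in~\cite{GKKRW07}. Passing from collisions to uniformity is the usual proof of the leftover hash lemma~\cite{ILL89,IZ89}. Bogdanov and Guo~\cite{BG13} applied it to sparse matrices with independent entries, and their calculation is the closest to ours. Coupon collecting is the textbook way to analyze the lazy walk on the hypercube~\cite{LP17}. What we add is the pairing of switches, which makes the collision probability easy to bound for \emph{disjoint} parities, and a reduction that embeds all $m$ parities at once.

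\section{Preliminaries}

\paragraph{Notation.} We write $[m]=\{1,\dots,m\}$ and use $\oplus$ for addition modulo $2$. The total variation distance of two distributions is $\tvd{P}{Q}=\frac12\sum_v|P(v)-Q(v)|$.

\begin{fact}\label{fact:tvd}
If a fair coin decides whether a sample is drawn from $P$ or from $Q$, then no rule guesses the coin from the sample with probability above $\frac12+\frac12\tvd{P}{Q}$.
\end{fact}

\begin{proposition}[Chernoff bound; see~\cite{MU05}]\label{prop:chernoff}
A binomial random variable $X$ with mean $\mu$ satisfies $\Pr[X\le\mu/2]\le e^{-\mu/8}$.
\end{proposition}

\paragraph{Robust communication complexity.} All protocols are one-way and may use public coins. In a \emph{$c$-bit protocol}, Alice's message lies in $\bits^c$. (Allowing messages of varying length changes the cost by at most one bit.) We write $\overrightarrow{\mathrm R}_{1/3}(\NGC_{n,k})$ for the least $c$ such that some $c$-bit protocol is correct on every instance with probability at least $2/3$, over the partition and the coins.

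\section{The Robust Lower Bound}\label{sec:ngc}

We prove Result~\ref{res:main} in the following form.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and all $k\ge1600\ln n$ with $4k\mid n$,
\[
\overrightarrow{\mathrm R}_{1/3}(\NGC_{n,k})>n/32000 .
\]
\end{theorem}

Throughout this section $n$ and $k$ are as in the theorem, and
\[
m=\frac{n}{4k},\qquad t=\Big\lceil\frac{k}{400}\Big\rceil\ge4\ln n,\qquad N=mt\ge\frac{n}{1600}.
\]

\subsection{Lifts and Switches}

The \emph{base graph} $H$ is a disjoint union of directed cycles $C_1,\dots,C_m$ and $m$ directed paths, with $k$ vertices in each component. We regard $C_j$ as a set of edges.

\begin{definition}[\textbf{Lift}]
For $z\in\bits^{E(H)}$, the \emph{lift} $H^z$ is the undirected graph on $V(H)\times\bits$ in which each edge $e=(u,v)$ of $H$ has two \emph{copies}:
\[
\text{copy $b$ of $e$ joins $(u,b)$ to $(v,\,b\oplus z_e)$}\qquad(b\in\bits).
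\]
Let $Z_\theta$ be the set of all $z$ with $\bigoplus_{e\in C_j}z_e=\theta$ for every $j\in[m]$.
\end{definition}

\begin{observation}\label{obs:lift}
If $z\in Z_\theta$, then $H^z$ is, up to vertex names, an instance of $\NGC_{n,k}$ with answer $\theta$.
\end{observation}
\begin{proof}
Each path lifts to two paths. A walk that starts at $(u,b)$ and goes once around $C_j$ ends at $(u,b\oplus\theta)$. So $C_j$ lifts to two $k$-cycles if $\theta=0$, and to one $2k$-cycle if $\theta=1$.
\end{proof}

An \emph{assignment} is a map $\chi:E(H)\times\bits\to\{\text{Alice},\text{Bob}\}$ that names the owner of each copy of each edge. In every component of $H$, fix $\lfloor(k-1)/3\rfloor$ edge-disjoint triples of consecutive edges.

\begin{definition}[\textbf{Switch}]
The middle edge of one of these triples is a \emph{switch} if $\chi$ gives both of its copies to Alice and all four copies of the outer two edges to Bob. We call $\chi$ \emph{good} if every component of $H$ has at least $t$ switches.
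\end{definition}

Distinct switches share no vertex, and the copies of a switch touch no other edge of Alice (Figure~\ref{fig:switch}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \zz/\sh in {0/0,1/6}{
  \begin{scope}[xshift=\sh cm]
    \foreach \yy in {0,1}{
      \draw[dashed] (0,\yy)--(1,\yy) (2.5,\yy)--(3.5,\yy);
      \foreach \xx in {0,1,2.5,3.5}{\fill (\xx,\yy) circle (2pt);}
    }
    \draw[thick] (1,0)--(2.5,\zz) (1,1)--(2.5,1-\zz);
    \node at (1.75,-0.5) {$z_f=\zz$};
  \end{scope}}
\end{tikzpicture}
\caption{The two states of a switch $f$. Solid edges are Alice's and dashed edges are Bob's.}\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:good}
A uniformly random assignment is good with probability at least $1-\frac1{2k}$.
\end{lemma}
\begin{proof}
The number of switches in a component is binomial with mean
$\frac1{64}\lfloor\frac{k-1}3\rfloor\ge\frac{k-3}{192}\ge\frac{k}{200}$, as $k\ge75$. By Proposition~\ref{prop:chernoff}, it is less than $k/400$ with probability at most $e^{-k/1600}\le1/n$. Take a union bound over the $n/(2k)$ components.
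\end{proof}

\subsection{The Hard Distribution}

For a bijection $\lambda:V(H)\times\bits\to[n]$, let $\mathcal I(z,\lambda,\chi)$ be the input obtained by naming the vertices of $H^z$ according to $\lambda$ and dealing its edges according to $\chi$.

\begin{quote}
\textbf{Distribution $\mathcal D$.} Choose $\theta\in\bits$ uniformly and then $z\in Z_\theta$ uniformly. Independently, choose a uniform bijection $\lambda$ and a uniform assignment $\chi$. The input is $\mathcal I(z,\lambda,\chi)$.
\end{quote}

Once $\theta$, $z$, and $\lambda$ are fixed, the graph is a fixed instance with answer $\theta$, and $\chi$ deals its edges by independent fair coins. Hence a protocol for $\NGC_{n,k}$ with error $1/3$ outputs $\theta$ with probability at least $2/3$ under $\mathcal D$.

\subsection{The Hidden Parities Problem}

\begin{problem}[\textbf{Hidden Parities}]
In $\HP_{m,t}$, with $N=mt$, the following are uniform and independent:
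\begin{itemize}
\item a string $x\in\bits^{[N]\times\bits}$, viewed as $N$ pairs of bits $(x_{i,0},x_{i,1})$;
\item an ordered partition of $[N]$ into \emph{blocks} $B_1,\dots,B_m$ of size $t$;
\item a string $s\in\bits^N$ and a bit $\theta$.
\end{itemize}
The blocks and $s$ define a linear map $h$ into $\bits^m$, given by
\[
h(x)_j=\bigoplus_{i\in B_j}x_{i,s_i}.
\]
Alice gets $x$. Bob gets the blocks, $s$, and $y=h(x)\oplus(\theta,\dots,\theta)$. After one message from Alice, he must output $\theta$.
\end{problem}

\begin{lemma}\label{lem:reduction}
If a $c$-bit protocol $\Pi$ outputs $\theta$ with probability $p$ under $\mathcal D$, then some $c$-bit protocol solves $\HP_{m,t}$ with probability at least $p-\frac1{2k}$.
\end{lemma}

\begin{proof}
The players publicly choose an assignment $\chi$, a bijection $\lambda$, and a string $r\in\bits^{E(H)}$, uniformly and independently. If $\chi$ is not good, Bob outputs $0$.

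Otherwise, let $F$ consist of the first $t$ switches of each component. Let $e_j$ be the edge just before the first switch of $C_j$; Bob owns both of its copies. Since $|F|=2N$, we can identify $F$ with $[N]\times\bits$ in a way that depends only on $\chi$. Alice's input is now a string $x\in\bits^F$.

The sets $S_j=\{(i,s_i):i\in B_j\}$ are disjoint $t$-subsets of $F$. Bob takes the lexicographically first permutation $\sigma$ of $F$ such that
\[
\sigma(F\cap C_j)=S_j\qquad\text{for all }j\in[m].
\]
Because switches share no vertex, $\sigma$ induces a permutation $\hat\sigma$ of $V(H)\times\bits$. If $\sigma$ sends the switch $(u,v)$ to $(u',v')$, then $\hat\sigma(u,b)=(u',b)$ and $\hat\sigma(v,b)=(v',b)$ for both $b$. All other vertices are fixed. Define
\[
z_e=\begin{cases}
x_{\sigma(e)}&\text{if }e\in F,\\[2pt]
y_j\oplus\bigoplus_{g\in C_j\setminus(F\cup\{e_j\})}r_g&\text{if }e=e_j,\\[2pt]
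r_e&\text{otherwise.}
\end{cases}
\]
The players run $\Pi$ on $\mathcal I(z,\lambda\circ\hat\sigma,\chi)$ and return its answer. We check that they can do so and that this input has the right distribution.

\emph{Bob knows his edges.} He knows $\lambda\circ\hat\sigma$ and all $z_e$ with $e\notin F$, and he owns no copy of an edge in $F$.

\emph{Alice knows her edges.} Let $f\in F$ and $f'=\sigma(f)=(u',v')$. The two copies of $f$ appear in the input as
\[
\{\lambda(u',b),\ \lambda(v',b\oplus x_{f'})\}\qquad(b\in\bits).
\]
As $f$ ranges over $F$, so does $f'$. The set of all these edges therefore does not depend on $\sigma$, and Alice can compute it. Any other edge of hers is a copy of an edge $e$ that touches no switch. Then $z_e=r_e$ and $\hat\sigma$ fixes both endpoints of the copy, so this edge is determined by the public coins.

\emph{The distribution is right.} Fix a good $\chi$, the bit $\theta$, the blocks, and $s$. This fixes $\sigma$ and leaves $x$, $r$, and $\lambda$ uniform and independent. The bits $z_e$ with $e\notin\{e_1,\dots,e_m\}$ are distinct coordinates of $(x,r)$, so they are uniform and independent. Also
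\[
\bigoplus_{e\in C_j}z_e=y_j\oplus\bigoplus_{f\in S_j}x_f=y_j\oplus h(x)_j=\theta .
\]
Thus $z$ is uniform in $Z_\theta$, and $\lambda\circ\hat\sigma$ is a uniform bijection independent of $z$.

Given any good $\chi$, the bit $\theta$ and the input to $\Pi$ therefore have the same joint law as under $\mathcal D$. By Lemma~\ref{lem:good}, the players succeed with probability at least $p-\frac1{2k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The remaining ingredient is proved in the next section.

\begin{lemma}\label{lem:hp}
For all $m,t\ge1$ and $N=mt$, a $c$-bit protocol solves $\HP_{m,t}$ with probability at most
\[
\frac12+\frac12\sqrt{\exp(me^{-t/4})-1+2^{m+c}e^{-N/16}}\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\le n/32000$, so that $c\le N/20$. We have $me^{-t/4}\le m/n=1/(4k)$. For large $n$ we also have $t\ge80$, and so
\[
2^{m+c}e^{-N/16}\le e^{m+N/20-N/16}=e^{m(1-t/80)}\le e^{1-t/80}.
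\]
By Lemmas~\ref{lem:reduction} and~\ref{lem:hp}, a $c$-bit protocol succeeds under $\mathcal D$ with probability at most
\[
\frac12+\frac12\sqrt{e^{1/(4k)}-1+e^{1-t/80}}+\frac1{2k}=\frac12+O(k^{-1/2}).
\]
Since $k\ge1600\ln n$, this is less than $2/3$ for large $n$.
\end{proof}

\section{A Lower Bound for Hidden Parities}\label{sec:hp}

Call an index $i\in[N]$ \emph{split} in a string $a\in\bits^{[N]\times\bits}$ if $a_{i,0}\ne a_{i,1}$. We first show that a string with many split indices is mapped to zero with probability not much above $2^{-m}$.

\begin{claim}\label{clm:coupon}
If $a$ has $d$ split indices, then $2^m\Pr_h[h(a)=0]\le(1+e^{-d/m})^m$.
\end{claim}
\begin{proof}
Fix the blocks, and let $u$ be the number of blocks with no split index. If $B_j$ contains a split index $i$, then flipping $s_i$ flips $h(a)_j$. The blocks are disjoint, so over the choice of $s$ these $m-u$ coordinates of $h(a)$ are independent fair bits. Averaging over the blocks gives
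\[
2^m\Pr_h[h(a)=0]\le\E[2^u]=\sum_{T\subseteq[m]}\Pr\Big[\,\bigcup_{j\in T}B_j\text{ has no split index}\Big].
\]
The union is a uniform subset of $[N]$ of size $|T|t$. It avoids $d$ given indices with probability
\[
\binom{N-|T|t}{d}\Big/\binom Nd\le\Big(1-\frac{|T|}m\Big)^d\le e^{-|T|d/m}.
\]
Summing over $T$ by the binomial theorem proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hp}]
By averaging, we may fix all coins of the protocol. Let $\pi(x)$ be Alice's message. Given $x$, draw $x'$ uniformly from the inputs with the same message, and put $w=x\oplus x'$. The pair $(x,x')$ is independent of the blocks and $s$.

\emph{From success to collisions.} Condition on the message, the blocks, and $s$. Let $Q$ be the conditional law of $h(x)$, let $U$ be uniform on $\bits^m$, and let $\delta=\tvd QU$. For either value of $\theta$, the law of $y$ is a shift of $Q$, so it is at distance $\delta$ from $U$. By the triangle inequality and Fact~\ref{fact:tvd}, Bob is correct with probability at most $\frac12+\delta$. By Cauchy--Schwarz,
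\[
(2\delta)^2\le2^m\sum_v\big(Q(v)-2^{-m}\big)^2=2^m\sum_vQ(v)^2-1.
\]
Under the conditioning, $x$ and $x'$ are independent and identically distributed. So $\sum_vQ(v)^2$ is the conditional probability that $h(x)=h(x')$, that is, that $h(w)=0$. Removing the conditioning and using concavity of the square root,
\begin{equation}\label{eq:collision}
\Pr[\text{Bob is correct}]\le\frac12+\frac12\sqrt{2^m\Pr[h(w)=0]-1}.
\end{equation}

\emph{Counting collisions.} For every string $a$,
\begin{equation}\label{eq:flat}
\Pr[w=a]\le\E\Big[\frac1{|\pi^{-1}(\pi(x))|}\Big]\le2^{c-2N},
\end{equation}
because each message that occurs contributes exactly $2^{-2N}$ to the expectation. In a uniform string, the number of split indices is binomial with mean $N/2$. By Proposition~\ref{prop:chernoff}, at most $2^{2N}e^{-N/16}$ strings have $N/4$ or fewer split indices. By~\eqref{eq:flat}, $w$ is such a string with probability at most $2^ce^{-N/16}$. For every other value of $w$, Claim~\ref{clm:coupon} applies with $d/m\ge t/4$. Therefore
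\[
2^m\Pr[h(w)=0]\le2^{m+c}e^{-N/16}+(1+e^{-t/4})^m\le2^{m+c}e^{-N/16}+\exp(me^{-t/4}).
\]
Substituting this into~\eqref{eq:collision} finishes the proof.
\end{proof}

\section{Consequences for Random Order Streams}

Since Theorem~\ref{thm:main} is the theorem of~\cite{AS23}, their reductions from it apply unchanged. We recall the main one.

\begin{corollary}[\cite{AS23}]
For every sufficiently small $\epsilon>0$ there is an $n=2^{\Theta(1/\epsilon)}$ with the following property. A single-pass random order algorithm that estimates the number of connected components of $n$-vertex graphs to within $\epsilon n$, with probability $2/3$, uses $\Omega(n)$ bits of space.
\end{corollary}
\begin{proof}
Let $k=\lfloor1/(9\epsilon)\rfloor$, and let $n$ be the largest multiple of $4k$ that is at most $e^{k/1600}$. The numbers of components in the two cases of $\NGC_{n,k}$ differ by $n/(4k)>2\epsilon n$, so the estimate determines $\theta$. Alice runs the algorithm on her edges in random order and sends its memory. Bob continues on his edges in random order. The combined order is uniform, so Theorem~\ref{thm:main} bounds the memory from below.
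\end{proof}

\begin{thebibliography}{GKKRW07}
\small

\bibitem[AN21]{AN21}
S.~Assadi and Vishvajeet~N.
Graph streaming lower bounds for parameter estimation and property testing via a streaming XOR lemma.
In \emph{STOC}, 2021.

\bibitem[AS23]{AS23}
S.~Assadi and J.~Sundaresan.
(Noisy) gap cycle counting strikes back: Random order streaming lower bounds for connected components and beyond.
In \emph{STOC}, 2023. arXiv:2305.11053.

\bibitem[BG13]{BG13}
A.~Bogdanov and S.~Guo.
Sparse extractor families for all the entropy.
In \emph{ITCS}, 2013. arXiv:1207.6260.

\bibitem[CCM08]{CCM08}
A.~Chakrabarti, G.~Cormode, and A.~McGregor.
Robust lower bounds for communication and stream computation.
In \emph{STOC}, 2008.

\bibitem[CKKP22]{CKKP22}
A.~Chiplunkar, J.~Kallaugher, M.~Kapralov, and E.~Price.
Factorial lower bounds for (almost) random order streams.
In \emph{FOCS}, 2022.

\bibitem[GKKRW07]{GKKRW07}
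D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz, and R.~de~Wolf.
Exponential separations for one-way quantum communication complexity, with applications to cryptography.
In \emph{STOC}, 2007.

\bibitem[ILL89]{ILL89}
R.~Impagliazzo, L.~Levin, and M.~Luby.
Pseudo-random generation from one-way functions.
In \emph{STOC}, 1989.

\bibitem[IZ89]{IZ89}
R.~Impagliazzo and D.~Zuckerman.
How to recycle random bits.
In \emph{FOCS}, 1989.

\bibitem[KKL88]{KKL88}
J.~Kahn, G.~Kalai, and N.~Linial.
The influence of variables on Boolean functions.
In \emph{FOCS}, 1988.

\bibitem[LP17]{LP17}
D.~A.~Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}, second edition.
American Mathematical Society, 2017.

\bibitem[MU05]{MU05}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}.
Cambridge University Press, 2005.

\bibitem[PS18]{PS18}
P.~Peng and C.~Sohler.
Estimating graph parameters from random order streams.
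In \emph{SODA}, 2018.

\bibitem[Ren05]{Ren05}
R.~Renner.
\emph{Security of Quantum Key Distribution}.
PhD thesis, ETH Z\"urich, 2005.

\bibitem[TSSR11]{TSSR11}
M.~Tomamichel, C.~Schaffner, A.~Smith, and R.~Renner.
Leftover hashing against quantum side information.
\emph{IEEE Transactions on Information Theory}, 57(8), 2011.

\bibitem[Vor26]{Vor26}
N.~Voronova.
Random order in quantum streaming: Replenishment and robust lower bounds.
arXiv:2610.06727, 2026. Also listed as \emph{Four ways to stream: Exponential separations from random order and quantum memory}.

\bibitem[VY11]{VY11}
E.~Verbin and W.~Yu.
The streaming complexity of cycle counting, sorting by reversals, and other problems.
In \emph{SODA}, 2011.

\end{thebibliography}

\appendix

\section{Quantum Messages}\label{app:quantum}

Voronova~\cite[Theorem 7.2]{Vor26} proved the $\Omega(n)$ bound for quantum messages without prior entanglement. Our proof extends to this setting through the standard argument for the quantum leftover hash lemma~\cite{Ren05,TSSR11}.

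\begin{proposition}
Lemma~\ref{lem:hp} and Theorem~\ref{thm:main} hold when Alice sends $c$ qubits and the players share no entanglement.
\end{proposition}
\begin{proof}
The reduction in Lemma~\ref{lem:reduction} does not depend on the type of message. The proof of Lemma~\ref{lem:hp} uses the message only through~\eqref{eq:collision} and~\eqref{eq:flat}. So it suffices to find a random pair $(x,x')$, independent of $h$, for which $w=x\oplus x'$ satisfies both.

Fix the public coins. Let $\rho_x$ be Alice's message, let $\rho=\E_x[\rho_x]$, and work on the support of $\rho$. The operators $M_x=2^{-2N}\rho^{-1/2}\rho_x\rho^{-1/2}$ are positive semidefinite and sum to the identity. Hence
\[
q(x,x')=2^{-2N}\tr(M_x\rho_{x'})
\]
is a probability distribution, and we draw $(x,x')$ from it. For every $a$ we have $\sum_xq(x,x\oplus a)\le2^{-2N}\sum_x\tr M_x\le2^{c-2N}$, which is~\eqref{eq:flat}.

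Now fix $h$. Let $\tau_v=2^{-2N}\sum_{x:\,h(x)=v}\rho_x$ and $\Delta=\sum_v\|\tau_v-2^{-m}\rho\|_1$, where $\|\cdot\|_p$ is the Schatten $p$-norm. For either value of $\theta$, the joint state of $y$ and the message differs from $U\otimes\rho$ by $\Delta$ in trace norm. No measurement distinguishes two equally likely states $\alpha,\beta$ with probability above $\frac12+\frac14\|\alpha-\beta\|_1$ (Helstrom's bound). So Bob succeeds with probability at most $\frac12+\frac12\Delta$.

Write $\widetilde X=\rho^{-1/4}X\rho^{-1/4}$. H\"older's inequality gives $\|X\|_1\le\|\rho^{1/4}\|_4^2\,\|\widetilde X\|_2=\|\widetilde X\|_2$. By Cauchy--Schwarz and $\sum_v\widetilde\tau_v=\rho^{1/2}$,
\[
\Delta^2\le2^m\sum_v\big\|\widetilde\tau_v-2^{-m}\rho^{1/2}\big\|_2^2
=2^m\sum_v\tr\big(\widetilde\tau_v^{\,2}\big)-1
=2^m\sum_{h(x)=h(x')}q(x,x')-1 .
\]
Averaging over $h$ and using concavity of the square root gives~\eqref{eq:collision}.
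\end{proof}

\end{document}
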